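\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform approximation in Musielak--Orlicz spaces]{The uniform approximation property and bases of Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Orlicz space, and more generally every Musielak--Orlicz space, has the uniform approximation property with constant $1+\eps$ and with a bound on the rank that does not depend on the space. Lindenstrauss and Tzafriri obtained this property for reflexive Orlicz spaces in 1976. Here neither reflexivity, nor separability, nor any growth condition is assumed. We also prove that every separable Musielak--Orlicz space has a Schauder basis, and we determine, for nonatomic measures, when it has an unconditional one. The main tool is the probabilistic substitute for log-H\"older continuity introduced by Jiao, Zhou, Hao and Chen. A counting argument shows that their condition can always be met once one is free to choose the atoms.
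\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,\F,\mu)$ be a $\sigma$-finite measure space and let $\varphi:\Omega\times[0,\infty)\to[0,\infty]$ be a Musielak--Orlicz function. This means that $\varphi$ is measurable in the first variable and that each $\varphi(x,\cdot)$ is convex, left-continuous and not identically zero, with $\varphi(x,0)=\lim_{t\to0}\varphi(x,t)=0$. Put
$$\rho(f)=\int_\Omega\varphi(x,|f(x)|)\,d\mu,\qquad \|f\|=\inf\{\lambda>0:\rho(f/\lambda)\le1\}.$$
The real or complex measurable functions with $\|f\|<\infty$ form the Musielak--Orlicz space $L^\varphi$. Orlicz function and sequence spaces arise when $\varphi$ does not depend on $x$, and variable Lebesgue spaces $L^{p(\cdot)}$ arise when $\varphi(x,t)=t^{p(x)}$. The general theory can be found in \cite{DHHR,Mu}, and the subspace structure of $L^{p(\cdot)}$ is studied in \cite{AB,HR}.

We are interested in approximating the identity of $L^\varphi$ by operators of finite rank. The lattice structure alone does not make this possible, since Szankowski \cite{Sz} constructed a separable reflexive Banach lattice without the approximation property. The following quantitative form of that property goes back to Pe{\l}czy\'nski and Rosenthal \cite{PR}.

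\begin{definition}
A Banach space $X$ has the \emph{uniform approximation property} with constant $\lambda$ if for every $k$ there is a number $n(k)$ such that every $k$-dimensional subspace $E\subset X$ admits an operator $T:X\to X$ with $T|_E=\mathrm{Id}_E$, $\|T\|\le\lambda$ and $\rank T\le n(k)$.
\end{definition}

Pe{\l}czy\'nski and Rosenthal established the property for the spaces $L^p$, and Jones \cite{Jo} for the Hardy space $H^1$; see the survey \cite{Ca}. Lindenstrauss and Tzafriri \cite{LT76} proved that every \emph{reflexive} Orlicz space has it with any constant $\lambda>1$. As far as we know, the question whether all Orlicz spaces have it has remained open since then. Ordinary conditional expectations are contractions on Orlicz spaces, but their rank cannot be controlled by $\dim E$. A change of density controls the rank, but it turns an Orlicz space into a Musielak--Orlicz space, on which conditional expectations need not be uniformly bounded.

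For variable exponents, Jiao, Zhou, Hao and Chen \cite{JZHC} found a condition that restores these bounds. Write $p_-(A)$ and $p_+(A)$ for the infimum and the supremum of $p(\cdot)$ on $A$. They assumed that
\begin{equation}\label{jz}
\mathbb P(A)^{p_-(A)-p_+(A)}\le K,
\end{equation}
and derived a Jensen type inequality and Doob's inequality for atomic filtrations. In \cite{JWWZ} the condition is imposed on the atoms only. We shall use its analogue for the inverse function
$$\psi(x,s)=\sup\{t\ge0:\varphi(x,t)\le s\},\qquad s\ge0.$$

\begin{definition}
We call $\varphi$ \emph{normalized} if $\mu(\Omega)\le1$ and $\psi(x,1)=1$ for all $x$. In that case a set $A$ of positive measure is \emph{$K$-regular} if
\begin{equation}\label{reg}
\psi(x,s)\le K\psi(y,s)\qquad\text{for all }x,y\in A,\quad 1\le s\le 1/\mu(A).
\end{equation}
\end{definition}

For a bounded exponent, \eqref{reg} is \eqref{jz} with another constant. On Euclidean balls it is condition (A1) of H\"ast\"o \cite{Ha}. In these works the sets are given and the condition restricts $\varphi$. But the formulation in \cite{JZHC} involves no metric, so we may instead keep $\varphi$ arbitrary and choose the sets. If $K$ is large, the functions $\psi(x,\cdot)$ on $[1,S]$ fall into about $\sqrt S$ classes, or fewer, of mutually $K$-comparable functions. The classes of measure less than $1/S$ therefore have small total measure, and all the others are $K$-regular. This observation drives the whole paper.

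Our first goal is to remove reflexivity from the theorem of Lindenstrauss and Tzafriri. We prove in Theorem \ref{uap} that for every $\varphi$, every $k$-dimensional subspace $E\subset L^\varphi$ and every $\eps>0$ there is an operator $T$ on $L^\varphi$ with
$$T|_E=\mathrm{Id}_E,\qquad \|T\|\le1+\eps,\qquad \rank T\le(2k)^{C_\eps k},$$
where $C_\eps$ depends on $\eps$ alone. This covers $L\log L$, $\exp L$, all Orlicz sequence spaces, and $L^{p(\cdot)}$ for an arbitrary measurable exponent $1\le p(\cdot)\le\infty$. It follows that all duals of these spaces have the metric approximation property.

The reduction to disjoint functions in the proof is that of \cite{PR}, and the use of weighted averages over refined blocks should be compared with \cite{LT76}. Two further devices take the place of reflexivity. To pass from a large constant $K$ to $1+\eps$, we average conditional expectations whose losses occur on disjoint ranges of heights. To handle exceptional sets, which may have small measure but large norm, we repeat the construction on them at increasing heights.

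Our second goal is the basis problem. The classical Haar system is a basis of every separable Orlicz space on $[0,1]$, and by a theorem of Gaposhkin \cite{Ga} such a space has an unconditional basis exactly when it is reflexive. The results we know for variable exponents assume log-H\"older continuity, a Muckenhoupt type condition or boundedness of the maximal operator; see for instance \cite{CHM,KM,Sh}. In Theorem \ref{basis} we show that every separable $L^\varphi$ has a basis of Haar type, with no regularity assumption on $\varphi$. In Theorem \ref{unc} we show, for nonatomic $\mu$, that an unconditional basis exists if and only if $\varphi$ and its conjugate satisfy the $\Delta_2$ condition.

In what follows $\chi_A$ is the indicator of $A$, and $\langle f\rangle_A=\mu(A)^{-1}\int_Af\,d\mu$. The symbol $C_\eps$ stands for a positive number that depends only on $\eps$ and need not be the same at each occurrence. We say that an operator $T$ \emph{lives on} a set $G$ if $Tf=\chi_GT(f\chi_G)$ for all $f$.

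\section{Preliminaries and lemmas}

This section gathers the standard facts and three lemmas that are needed later. The function $\psi(x,\cdot)$ is finite, nondecreasing and concave, and it is positive on $(0,\infty)$. Moreover,
\begin{gather}
\varphi(x,t)\le s\iff t\le\psi(x,s),\label{inv}\\
\psi(x,s)\le\psi(x,\lambda s)\le\lambda\psi(x,s)\qquad(\lambda\ge1).\label{conc}
\end{gather}
If $0<\varphi(x,t)<\infty$, then $\psi(x,\varphi(x,t))=t$. Let $\varphi^*(x,s)=\sup_{t\geq 0}(st-\varphi(x,t))$ be the conjugate function, with inverse $\psi^*$ and modular $\rho^*$. Let $L^\varphi_a$ be the closed ideal of those $f\in L^\varphi$ for which $\|f\chi_{A_n}\|\to0$ whenever $A_n\downarrow\emptyset$. We use the following facts; see \cite{DHHR,Mu} and \cite[Section 1.a]{LT2}.

\begin{enumerate}
\item We have $\|f\|\le1$ if and only if $\rho(f)\le1$. Also $\rho(f/\lambda)\le\rho(f)/\lambda$ for $\lambda\ge1$. Hence $\|f\|\le\max\{1,\rho(f)\}$, and $\rho(f)\ge1$ implies $\|f\|\ge1$.
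\item We have $s\le\psi(x,s)\psi^*(x,s)\le2s$, and
$$\|f\|\le\sup\Big\{\int_\Omega|fg|\,d\mu:\rho^*(g)\le1\Big\}.$$
\item If $L^\varphi$ is separable, then $\mu$ is separable and $L^\varphi_a=L^\varphi$.
\item If $\varphi$ is finite-valued, then $L_a^\varphi$ consists of the functions $f$ with $\rho(\lambda f)<\infty$ for all $\lambda>0$, and $\Omega$ is, up to a null set, an increasing union of sets whose indicators belong to $L^\varphi_a$.
\end{enumerate}

If $\varphi$ is normalized, then $\rho(1)\le1$, and \eqref{inv} and \eqref{conc} give $|f|\le1+\varphi(\cdot,|f|)$. Thus $L^\infty\subset L^\varphi\subset L^1$ continuously. Normalization is achieved by a change of density.

\begin{lemma}\label{density}
Let $u>0$ be measurable on $A\in\F$, with $\int_Au\,d\mu\le1$. Put $h=\psi(\cdot,u)$ and $\Phi(x,t)=\varphi(x,h(x)t)/u(x)$. Then $\Phi$ is normalized on $(A,u\,d\mu)$, and the $\Phi$-modular of $f/h$ equals $\rho(f\chi_A)$.
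\end{lemma}

\begin{proof}
The inverse of $\Phi(x,\cdot)$ is $s\mapsto\psi(x,su(x))/h(x)$, which equals $1$ at $s=1$. Moreover $\Phi(\cdot,|f|/h)\,u=\varphi(\cdot,|f|)$ on $A$.
\end{proof}

\begin{lemma}\label{prune}
Let $(A_i)$ be a countable family of measurable sets and let $\theta_i>0$. Every set $B$ of finite measure has a measurable subset $G$ such that $\mu(B\setminus G)\le\sum_i\theta_i$ and, for each $i$, the set $G\cap A_i$ is empty or has measure at least $\theta_i$.
\end{lemma}

\begin{proof}
Start from $B$ and run through a sequence of indices in which each index occurs infinitely often. At a visit to $i$, delete $A_i$ from the current set if their intersection has measure less than $\theta_i$. Only the first deletion of $A_i$ removes anything, so the total loss is at most $\sum_i\theta_i$. Let $G$ be the intersection of all the sets obtained. If $\mu(G\cap A_i)<\theta_i$, the same inequality holds for the current set at some visit to $i$, and so $G\cap A_i=\emptyset$.
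\end{proof}

For a martingale $(f_n)_{n\ge0}$ we write $d_0f=f_0$ and $d_nf=f_n-f_{n-1}$.

\begin{lemma}[see {\cite[Lemma 2.1]{Bu}}]\label{burk}
Let $(f_n)_{n\ge0}$ be a nonnegative martingale, let $\lambda>0$ and put $\sigma=\inf\{n:f_n>\lambda\}$. Then $\E\sum_{n<\sigma}|d_nf|^2\le2\lambda\,\E f_0$.
\end{lemma}

\section{Jensen's inequality on adapted atoms}

In this section $\varphi$ is normalized, $0<\eps\le1$ and $b=1+\eps$. We sort the points of $\Omega$ by the values of $\psi$ on a grid, and then estimate averages over the resulting cells.

\begin{lemma}\label{count}
Let $J\subset\mathbb Z$ be a finite set containing $0$, and let $d_1,\dots,d_r$ be the gaps between its consecutive elements. There is a measurable partition $\mathcal A(J)$ of $\Omega$ into at most $\prod_i(1+d_i)$ cells such that
\begin{equation}\label{cell}
\psi(x,b^j)\le b\,\psi(y,b^j),\qquad j\in J,
\end{equation}
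whenever $x$ and $y$ lie in the same cell. If $J\subset J'$, then $\mathcal A(J')$ refines $\mathcal A(J)$.
\end{lemma}

\begin{proof}
Let the cells be the nonempty level sets of the map
$$x\longmapsto\big(\lfloor\log_b\psi(x,b^j)\rfloor\big)_{j\in J}.$$
The entry with $j=0$ vanishes. By \eqref{conc}, the increment of the entries across a gap of length $d_i$ belongs to $\{0,1,\dots,d_i\}$. This gives the count, and the other assertions are immediate.
\end{proof}

Put $S=b^{\max J}$. For $0\le s\le S$ let $[s]_J$ be the least number $b^j\ge s$ with $j\in J$. For $s>S$ let $[s]_J=s$. The next estimate plays the role of \cite[Lemma 3.4]{JZHC}.

\begin{lemma}\label{jensen}
Let $A$ be a set of positive measure inside a cell of $\mathcal A(J)$, and suppose that $\rho(f\chi_A)<\infty$. Put $w=[\varphi(\cdot,|f|)]_J$ and $W=\langle w\rangle_A$. Then
$$\langle|f|\rangle_A\le b\Big(1+\frac WS\Big)\psi(y,W)\qquad\text{for all }y\in A.$$
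\end{lemma}

\begin{proof}
Fix $y\in A$, and note that $0<W<\infty$. Since $\psi(y,\cdot)$ is nonnegative, nondecreasing and concave, there are $\alpha,\beta\ge0$ with $\psi(y,s)\le\alpha+\beta s$ for all $s\geq0$, and with equality at $s=W$.

By \eqref{inv} we have $|f(x)|\le\psi(x,w(x))$ for almost every $x\in A$. If $w(x)\le S$, then $w(x)$ is a grid point, and \eqref{cell} gives
$$|f(x)|\le b\,\psi(y,w(x))\le b\big(\alpha+\beta w(x)\big).$$
If $w(x)>S$, then \eqref{conc} and \eqref{cell} give
$$|f(x)|\le\frac{w(x)}S\,\psi(x,S)\le b\,\frac{w(x)}S\,(\alpha+\beta S).$$
In both cases $|f|\le b(\alpha+\beta w+\alpha w/S)$. It remains to average over $A$ and to use $\alpha\le\alpha+\beta W=\psi(y,W)$.
\end{proof}

A fine grid makes $[s]_J$ close to $s$, but it produces too many cells. A coarse grid produces few cells, but it loses a large factor. We therefore use several grids, each of which is coarse on a different range.

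\begin{theorem}\label{main}
Let $0<\eta\le1/2$. There are a set $G$ with $\mu(\Omega\setminus G)\le\eta$ and an operator $T$ on $L^\varphi$ that lives on $G$, such that $T1=\chi_G$, $\rank T\le\eta^{-C_\eps}$ and
\begin{equation}\label{modular}
\rho(Tf/b^4)\le\rho(f\chi_G)+\eta\qquad\text{whenever }\|f\|\le1.
\end{equation}
For $\eps=1$ one can take $T$ to be a projection, provided that $b^4$ is replaced by $264$.
\end{theorem}

\begin{proof}
Let $d$ be the least positive integer with $1+d\le b^{d/2}$. Put $\kappa=b^d$ and $N=\lceil\kappa/\eps\rceil$, and let $D$ be the least integer with $b^{D/4}\ge4$. These numbers depend only on $\eps$, and $\kappa\geq4$. Let $m_0$ be the least positive multiple of $d$ with
\begin{equation}\label{m0}
b^{-m_0/8}\le\frac\eta{3N},
\end{equation}
and put $m_n=D^nm_0$. For $1\le n\le N$ define
$$J_n=\big(\mathbb Z\cap[-m_0,m_{n-1}]\big)\cup\big(d\mathbb Z\cap[m_{n-1},m_n]\big).$$
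By Lemma \ref{count},
$$\#\mathcal A(J_n)\le4^{m_{n-1}}(1+d)^{m_n/d}\le b^{m_n/4}\,b^{m_n/2}=b^{3m_n/4}.$$

Apply Lemma \ref{prune} to $B=\Omega$ and to the cells of these $N$ partitions, giving the cells of $\mathcal A(J_n)$ the threshold $b^{-7m_n/8}$. We obtain a set $G$ with
$$\mu(\Omega\setminus G)\le\sum_{n=1}^Nb^{-m_n/8}\le\eta.$$
Let $\mathcal B_n$ consist of the nonempty intersections of $G$ with cells of $\mathcal A(J_n)$. Then
\begin{equation}\label{large}
\mu(A)\ge b^{-7m_n/8},\qquad A\in\mathcal B_n.
\end{equation}
In particular these sets are $b\kappa$-regular in the sense of \eqref{reg}. Define
$$E_nf=\sum_{A\in\mathcal B_n}\langle f\rangle_A\chi_A,\qquad T=\frac1N\sum_{n=1}^NE_n.$$
The operator $T$ lives on $G$, and $T1=\chi_G$. The minimality of $m_0$ gives $b^{m_0}\le\kappa(3N/\eta)^8$. Hence $\rank T\le N(b^{m_0})^{D^N}\le\eta^{-C_\eps}$.

Now let $\|f\|\le1$. Put $v=\varphi(\cdot,|f|)$, $w_n=[v]_{J_n}$ and $Z_n=\{b^{m_{n-1}}<v\le b^{m_n}\}$. The shape of $J_n$ and the inequality $b^{-m_0}\le\eta$ show that
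\begin{equation}\label{round}
w_n\le\eta+bv+\kappa v\chi_{Z_n}.
\end{equation}
In particular $\int_Gw_n\,d\mu\le3\kappa$. By \eqref{large} and \eqref{m0},
$$\frac{\langle w_n\rangle_A}{b^{m_n}}\le3\kappa\,b^{-m_n/8}\le\frac\kappa N\le\eps,\qquad A\in\mathcal B_n.$$
Lemma \ref{jensen} therefore yields
\begin{equation}\label{point}
|E_nf(y)|\le b^2\psi\big(y,E_nw_n(y)\big),\qquad y\in G.
\end{equation}
Averaging over $n$ and using the concavity of $\psi(y,\cdot)$, we get
$$|Tf(y)|\le b^2\psi\Big(y,\frac1N\sum_{n=1}^NE_nw_n(y)\Big),\qquad y\in G.$$
The sets $Z_n$ are disjoint. So \eqref{inv} and \eqref{round} give
$$\rho(Tf/b^2)\le\frac1N\sum_{n=1}^N\int_Gw_n\,d\mu\le\eta+\Big(b+\frac\kappa N\Big)\rho(f\chi_G)\le\eta+b^2\rho(f\chi_G).$$
Inequality \eqref{modular} follows by convexity.

If $\eps=1$, then $d=6$ and $\kappa=64$. From \eqref{round} and \eqref{point} we obtain $\rho(E_1f/4)\le\eta+66\rho(f\chi_G)$. Hence the projection $E_1$ has the last property claimed.
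\end{proof}

\section{The uniform approximation property}

In this section $\varphi$ is arbitrary, and again $b=1+\eps$ with $0<\eps\le1$. Without a growth condition, the set discarded in Theorem \ref{main} can carry the whole norm of a function. The next lemma deals with this.

\begin{lemma}\label{peel}
Let $0<\eta\le1/2$, let $F\ge0$ satisfy $\|F\|\le1$, and put $A=\{F>0\}$. There is an operator $T_F$ that lives on $A$, such that $\rank T_F\le\eta^{-C_\eps}$, $\|T_FF-F\|\le\eta$ and
$$\rho(T_Ff/b^4)\le\rho(f\chi_A)+C_\eps\sqrt\eta\qquad\text{whenever }\|f\|\le1.$$
For $\eps=1$ one can take $T_F$ to be a projection, provided that $b^4$ is replaced by $264$.
\end{lemma}

\begin{proof}
Put $t_i=\eta b^i$ and let $r$ be the least integer with $t_r\ge1/\eta$. Then $r\le C_\eps/\sqrt\eta$. We construct sets $A=R_0\supset R_1\supset\dots\supset R_r$ with
\begin{equation}\label{rem}
\rho(t_iF\chi_{R_i})\le\eta,
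\end{equation}
and operators $T_0,\dots,T_{r-1}$ of rank at most $\eta^{-C_\eps}$. The operator $T_i$ will live on $G_i=R_i\setminus R_{i+1}$ and satisfy
\begin{equation}\label{piece}
T_iF=F\chi_{G_i},\qquad\rho(T_if/b^4)\le\rho(f\chi_{G_i})+\eta\quad\text{for }\|f\|\le1.
\end{equation}
For $i=0$, \eqref{rem} holds by convexity. Suppose that $i<r$ and that $R=R_i$ has been found.

\emph{Case 1: $\rho(t_{i+1}F\chi_R)\le1$.} Put $u=\varphi(\cdot,t_{i+1}F)$ and $R^+=R\cap\{0<u<\infty\}$. If $R^+$ is null, take $G_i=\emptyset$ and $T_i=0$. Otherwise apply Lemma \ref{density} on $R^+$. There $h=\psi(\cdot,u)=t_{i+1}F$. Theorem \ref{main}, applied to the normalized function $\Phi$, gives a set $G_i\subset R^+$ and an operator $T$. Put $T_if=hT(f/h)$ on $R^+$ and $T_if=0$ elsewhere. Then \eqref{piece} holds. The set $R_{i+1}=R\setminus G_i$ satisfies
$$\rho(t_{i+1}F\chi_{R_{i+1}})=\int_{R^+\setminus G_i}u\,d\mu\le\eta.$$

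\emph{Case 2: $\rho(t_{i+1}F\chi_R)>1$.} Then $\|F\chi_R\|>1/t_{i+1}$. Choose a functional $\Lambda$ of norm one with $\Lambda(F\chi_R)=\|F\chi_R\|$. Put $G_i=R$, $R_{i+1}=\emptyset$ and
$$T_if=\Lambda(f\chi_R)\,\frac{F\chi_R}{\|F\chi_R\|}.$$
This is a projection of rank one, and $T_iF=F\chi_R$. If $\|f\|\le1$, then $|T_if|\le bt_iF\chi_R$. Thus $\rho(T_if/b)\le\eta$ by \eqref{rem}, and \eqref{piece} holds again.

Put $T_F=\sum_{i<r}T_i$. The sets $G_i$ are disjoint, so the estimates \eqref{piece} add up, with total error $r\eta\le C_\eps\sqrt\eta$. Furthermore $F-T_FF=F\chi_{R_r}$, and this function has norm at most $1/t_r\le\eta$ by \eqref{rem}. The factor $r$ in the rank is absorbed by enlarging $C_\eps$.

For the last assertion, use the projections of Theorem \ref{main} in Case 1. A sum of projections that live on disjoint sets is a projection.
\end{proof}

\begin{theorem}\label{uap}
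Let $\varphi$ be any Musielak--Orlicz function and let $E\subset L^\varphi$ be a subspace of dimension $k\geq1$.
\begin{enumerate}
\item For every $\eps>0$ there is an operator $T$ on $L^\varphi$ with
$$T|_E=\mathrm{Id}_E,\qquad\|T\|\le1+\eps,\qquad\rank T\le(2k)^{C_\eps k}.$$
\item There is a projection $P$ on $L^\varphi$ with $P|_E=\mathrm{Id}_E$, $\|P\|\le C$ and $\rank P\le(2k)^{Ck}$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $\eps\le1$. By Auerbach's lemma and the Hahn--Banach theorem, $E$ has a basis $f_1,\dots,f_k$ of unit vectors with biorthogonal functionals $\Lambda_1,\dots,\Lambda_k$ of norm one on $L^\varphi$. Put
$$F=\frac1k\sum_{i=1}^k|f_i|,\qquad\delta=\frac\eps{2000k^2}.$$
Then $\|F\|\le1$, and $|f_i|/(kF)\le1$ on $\{F>0\}$. Split $\{F>0\}$ into $L\le(3/\delta)^{2k}$ sets $A_l$ such that, on $A_l$, each $f_i/(kF)$ is within $\delta$ of a constant $c_{il}$ with $|c_{il}|\le1$. Put $F_l=F\chi_{A_l}$ and $g_i=k\sum_lc_{il}F_l$. Then $\|f_i-g_i\|\le k\delta$.

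Apply Lemma \ref{peel} to each $F_l$ with $\eta=c_\eps(kL)^{-2}$. Here $c_\eps\in(0,1/2]$ depends only on $\eps$, and is so small that
$$C_\eps L\sqrt\eta\le\eps,\qquad k^2L\eta\le\eps/5.$$
Put $U=\sum_lT_{F_l}$. The summands live on disjoint sets. Hence $\rho(Uf/b^4)\le1+\eps$ whenever $\|f\|\le1$, and so $\|U\|\le b^5$. Moreover,
$$\|Ug_i-g_i\|\le k\sum_l\|T_{F_l}F_l-F_l\|\le kL\eta.$$
The operator $Vf=\sum_i\Lambda_i(f)(f_i-Uf_i)$ therefore satisfies
\begin{equation}\label{V}
\|V\|\le(1+\|U\|)k^2\delta+k^2L\eta\le\eps/2.
\end{equation}
Now $T=U+V$ fixes every $f_i$, its norm is at most $(1+\eps)^5+\eps/2$, and
$$\rank T\le k+L\eta^{-C_\eps}\le(2k)^{C_\eps k}.$$
Starting from $\eps/32$ in place of $\eps$ gives (1).

(2) Repeat the construction with $\eps=1$ and with the projections of Lemma \ref{peel}. Then $U$ is a projection with $\|U\|\le528$, and \eqref{V} still holds. The operator $B=\mathrm{Id}-V$ is invertible, $\|B\|\,\|B^{-1}\|\le3$, and $Bf_i=Uf_i$. Hence $P=B^{-1}UB$ is a projection of the same rank as $U$, with $\|P\|\le1584$ and $Pf_i=B^{-1}U^2f_i=f_i$.
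\end{proof}

\begin{corollary}
Every Musielak--Orlicz space has the metric approximation property. So do its ultrapowers and its duals of all orders.
\end{corollary}

\begin{proof}
Dividing $T$ by $1+\eps$ shows that the conclusion of Theorem \ref{uap}(1) implies the metric approximation property. That conclusion passes to ultrapowers, since an ultraproduct of operators of rank at most $n$ has rank at most $n$. It also passes to $1$-complemented subspaces. The bidual of a Banach space is isometric to a $1$-complemented subspace of one of its ultrapowers \cite{He}, so all duals of even order inherit the conclusion. Finally, the metric approximation property passes from $Y^*$ to $Y$; see \cite{Ca}.
\end{proof}

We do not claim that the bound on the rank is optimal, and the averaging in Theorem \ref{main} does not produce projections. This leaves the following questions.

\begin{problem}
Can the rank in Theorem \ref{uap}(1) be bounded by $C_\eps^k$? Can the operator there be taken to be a projection?
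\end{problem}

\section{Haar bases and unconditionality}

In this section $\mu$ is separable, and we build a whole filtration out of regular sets. By Lemma \ref{density} we may assume, up to an isometry, that $\mu$ is a probability measure and $\varphi$ is normalized.

\begin{proposition}\label{forest}
There is a countable family of disjoint sets $R_j$ with $\chi_{R_j}\in L^\varphi_a$, outside whose union every $f\in L^\varphi_a$ vanishes almost everywhere, with the following property. Each $R_j$ carries finite partitions $\mathcal P_{j,0}=\{R_j\},\mathcal P_{j,1},\dots$ such that
\begin{enumerate}
\item each partition comes from the previous one by splitting at most one atom into two;
\item the partitions generate the measurable subsets of $R_j$ up to null sets;
\item all atoms are $128$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_1,B_2,\dots$ generate $\F$ up to null sets, and use Lemma \ref{count} with $b=2$. Let $\mathcal Q_n$ be the partition generated by $\mathcal A(\{0,6,\dots,6n\})$ and $B_1,\dots,B_n$. These partitions are nested, and $\#\mathcal Q_n\le14^n$. If $x$ and $y$ lie in one cell of $\mathcal Q_n$, then rounding $s$ up to a power of $64$ and using \eqref{conc} and \eqref{cell} gives
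\begin{equation}\label{128}
\psi(x,s)\le128\,\psi(y,s),\qquad1\le s\le64^n.
\end{equation}

Call a set $R$ of positive measure a \emph{root} if $\chi_R\in L^\varphi_a$ and there is $n_0\ge5$ with two properties: $R$ lies in a cell of $\mathcal Q_{n_0}$, and for all $n\ge n_0$ and $Q\in\mathcal Q_n$ the set $R\cap Q$ is empty or has measure at least $32^{-n}$.

Every set $B$ of positive measure with $\chi_B\in L^\varphi_a$ contains a root. Indeed, choose $n_0\ge5$ with $\sum_{n\ge n_0}(14/32)^n<\mu(B)$. Apply Lemma \ref{prune} to the cells of $\mathcal Q_n$, $n\ge n_0$, with thresholds $32^{-n}$. Any nonempty intersection of the resulting set with a cell of $\mathcal Q_{n_0}$ is a root.

Let $(R_j)$ be a maximal family of disjoint roots. It is countable, and by maximality every $f\in L^\varphi_a$ vanishes almost everywhere outside its union. On each root, pass from the trace of $\mathcal Q_n$ to the trace of $\mathcal Q_{n+1}$, for $n\ge n_0$, by successive splittings into two. An atom that occurs at this stage lies in a cell of $\mathcal Q_n$ and has measure at least $32^{-n-1}\ge64^{-n}$. It is $128$-regular by \eqref{128}.
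\end{proof}

The \emph{adapted Haar system} consists of the functions $\chi_{R_j}$ together with the functions $\chi_{A'}/\mu(A')-\chi_{A''}/\mu(A'')$, one for each splitting $A=A'\cup A''$. We enumerate it in any way that keeps the order of construction within each root.

The next lemma follows the pattern of \cite[Lemma 3.4]{JZHC} and of the key estimate in \cite{Ha}. It will be applied to both $\psi$ and $\psi^*$.

\begin{lemma}\label{key}
Let $\omega(x,s)>0$ be nondecreasing in $s\geq1$ and satisfy \eqref{reg}, in place of $\psi$, on a set $A$. Suppose that, for some $C_0\ge1$ and $0<\theta\le1$,
\begin{equation}\label{growth}
\omega(x,s)\le C_0(s/r)^\theta\omega(x,r),\qquad1\le r\le s.
\end{equation}
If $v\ge1$, $\int_\Omega v\,d\mu\le2$ and $|f|\le\omega(\cdot,v)$, then
$$\langle|f|\rangle_A\le4C_0^2K\,\omega\big(y,\langle v^\theta\rangle_A^{1/\theta}\big),\qquad y\in A.$$
\end{lemma}

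\begin{proof}
Put $r=\langle v^\theta\rangle_A^{1/\theta}$, so that $1\le r\le2/\mu(A)$. Using \eqref{growth}, and then \eqref{reg} at the point $\min\{r,1/\mu(A)\}$, we get $\omega(x,r)\le2C_0K\omega(y,r)$ for $x,y\in A$. Hence
$$|f(x)|\le C_0\Big(1+\frac{v(x)^\theta}{r^\theta}\Big)\omega(x,r)\le2C_0^2K\Big(1+\frac{v(x)^\theta}{r^\theta}\Big)\omega(y,r).$$
The expression in parentheses has mean $2$ on $A$.
\end{proof}

\begin{theorem}\label{basis}
If $\mu$ is separable, then $L^\varphi_a$ has a Schauder basis with basis constant at most $1024$. In particular, every separable Musielak--Orlicz space has a Schauder basis.
\end{theorem}

\begin{proof}
We show that the adapted Haar system is a basis. Its span contains the indicators of all atoms. By Proposition \ref{forest}(2) and the absolute continuity of the norm, the span is dense in $L^\varphi_a$.

The system is orthogonal in $L^2$, and each of its partial sum projections has the form $Pf=\sum_A\langle f\rangle_A\chi_A$, with $A$ running over finitely many disjoint atoms. Let $\|f\|\le1$ and put $v=1+\varphi(\cdot,|f|)$. By \eqref{conc}, Lemma \ref{key} applies with $\omega=\psi$, $C_0=\theta=1$ and $K=128$. It gives $|Pf|\le512\,\psi(\cdot,Pv)$. Thus $\rho(Pf/512)\le\int v\,d\mu\le2$, and $\|P\|\le1024$.
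\end{proof}

We turn to unconditionality. Suppose that the roots cover $\Omega$, and let $\F_n$ be generated by the partitions $\mathcal P_{j,n}$ for all $j$. Write $f_n=\E(f|\F_n)$ and $Mf=\sup_n\E(|f|\,|\F_n)$. The following inequality is essentially known from sparse domination of martingale transforms \cite{La}. We include a short proof.

\begin{lemma}\label{bil}
For $f,g\in L^1$ we have $\E\sum_n|d_nf|\,|d_ng|\le160\,\E(Mf\,Mg)$.
\end{lemma}

\begin{proof}
After splitting each function into four nonnegative parts, it suffices to obtain the constant $10$ for $f,g\ge0$. Put $f_n^*=\max_{m\le n}f_m$, and likewise for $g$. Let $\tau_0=0$ and
$$\tau_{i+1}=\inf\{n>\tau_i:f_n>2f^*_{\tau_i}\text{ or }g_n>2g^*_{\tau_i}\}.$$
Put $\pi_i=f^*_{\tau_i}g^*_{\tau_i}\chi_{\{\tau_i<\infty\}}$. On $\{\tau_{i+1}<\infty\}$ we have $\pi_{i+1}\ge2\pi_i$. Hence $\sum_i\pi_i\le2Mf\,Mg$.

The term of the sum with $n=\tau_i$ is at most $\pi_i$. Next apply Lemma \ref{burk}, on each atom of $\F_{\tau_i}$ in $\{\tau_i<\infty\}$, to the martingale started at $\tau_i$ and to $\lambda=2f^*_{\tau_i}$. This gives
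$$\E\Big(\sum_{\tau_i<n<\tau_{i+1}}|d_nf|^2\,\Big|\,\F_{\tau_i}\Big)\le4(f^*_{\tau_i})^2,$$
an estimate that is trivial where $\lambda=0$. The same holds for $g$. By the Cauchy--Schwarz inequality, the terms with $\tau_i<n<\tau_{i+1}$ contribute at most $4\,\E\pi_i$. Summing over $i$ finishes the proof.
\end{proof}

Recall that $\varphi$ satisfies the $\Delta_2$ condition if there are a constant $C$ and a nonnegative $a\in L^1$ such that $\varphi(x,2t)\le C\varphi(x,t)+a(x)$ for almost all $x$ and all $t$. For both $\varphi$ and $\varphi^*$, the change of density in Lemma \ref{density} preserves this condition and replaces $a$ by $a/u$.

\begin{theorem}\label{unc}
Let $\mu$ be separable and nonatomic, and let $\varphi$ be finite-valued. The following are equivalent.
\begin{enumerate}
\item $L^\varphi_a$ has an unconditional basis.
\item $L^\varphi_a$ embeds isomorphically into a space with an unconditional basis.
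\item $\varphi$ and $\varphi^*$ satisfy the $\Delta_2$ condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

(3)$\Rightarrow$(1). Here $L^\varphi_a=L^\varphi$, so the roots cover $\Omega$. We normalize with a probability density $u$ that dominates a positive multiple of both error functions. The error functions then become bounded. By \eqref{inv} there is $C_1\ge4$ with
$$\psi(x,C_1s)\ge2\psi(x,s),\qquad\psi^*(x,C_1s)\ge2\psi^*(x,s),\qquad s\ge1.$$
Put $\gamma=1/\log_2C_1$. Iteration gives $\psi(x,s)\ge\frac12(s/r)^\gamma\psi(x,r)$ for $1\le r\le s$, and the same for $\psi^*$. Since $s\le\psi\psi^*\le2s$, both functions satisfy \eqref{growth} with $C_0=4$ and $\theta=1-\gamma\in(0,1)$. For the same reason both satisfy \eqref{reg} on every atom, with $K=256$.

Let $\rho(f)\le1$ and $\rho^*(g)\le1$. Put $v=1+\varphi(\cdot,|f|)$ and $w=1+\varphi^*(\cdot,|g|)$. Then $|g|\le\psi^*(\cdot,w)\le2w$, so $g$ is integrable. Put $V=M(v^\theta)^{1/\theta}$ and $W=M(w^\theta)^{1/\theta}$. Lemma \ref{key} and Young's inequality give
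$$Mf\,Mg\le C_2\,\psi(\cdot,V)\psi^*(\cdot,W)\le C_2(V+W).$$
By Doob's inequality in $L^{1/\theta}$ we get $\E(Mf\,Mg)\le C_3$, where $C_3$ does not depend on $f$ or $g$.

Each term of the Haar expansion of $f$ has the form $\chi_{R_j}d_nf$. If $\tilde f$ is a finite sum of distinct terms with arbitrary signs, then Lemma \ref{bil} yields
$$|\E(\tilde fg)|\le\E\sum_n|d_nf|\,|d_ng|\le160\,C_3.$$
Taking the supremum over $g$ gives $\|\tilde f\|\le160\,C_3$. So the basis of Theorem \ref{basis} is unconditional.

(2)$\Rightarrow$(3). Suppose that (3) fails. We claim that there is $q\in\{1,\infty\}$ with the following property. For every $n\ge1$ there are $0\le F\in L^\varphi_a$ and a probability measure $\nu$, equivalent to $\mu$ on $G=\{F>0\}$, such that
\begin{equation}\label{copy}
\tfrac12\|\xi\|_{L^q(\nu)}\le\|F\xi\|\le2\|\xi\|_{L^q(\nu)}
\end{equation}
whenever $\xi$ is constant on the cells of a partition of $G$ into $2^n$ sets of equal $\nu$-measure. Put $\ell=2^n$.

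Suppose first that $\varphi$ fails $\Delta_2$. With the convention $\sup\emptyset=0$, put
$$a(x)=\sup\{\varphi(x,t):t\in\mathbb Q_+,\ \varphi(x,t)>\ell\varphi(x,t/2)\}.$$
By continuity, $\varphi(x,t)\le\ell\varphi(x,t/2)+a(x)$ for all $t$. Hence $\int a\,d\mu=\infty$. Maximizing over finitely many rationals, we find simple functions $F$ with arbitrarily large modular and with $\varphi(\cdot,F)>\ell\varphi(\cdot,F/2)$ on $\{F>0\}$. Using fact (4) of Section 2 and nonatomicity, we shrink the support so that $F\in L^\varphi_a$ and $\rho(F)=\ell$. Put $d\nu=\ell^{-1}\varphi(\cdot,F)\,d\mu$. Then $\|F\|\le2$, while $\|F\chi_B\|=1$ whenever $\nu(B)=1/\ell$. This is \eqref{copy} with $q=\infty$.

Suppose next that $\varphi^*$ fails $\Delta_2$, and put
$$a(x)=\sup\{\varphi(x,t):t\in\mathbb Q_+,\ \varphi(x,\ell t)<2\ell\varphi(x,t)\}.$$
Then $2\ell\varphi(x,t)\le\varphi(x,\ell t)+2\ell a(x)$ for all $t$. Taking conjugates gives $\varphi^*(x,2s)\le2\ell\varphi^*(x,s)+2\ell a(x)$, so again $\int a\,d\mu=\infty$. As before we find $F\in L^\varphi_a$ with $\rho(F)=1$ and $\varphi(\cdot,\ell F)<2\ell\varphi(\cdot,F)$ on $\{F>0\}$. Put $d\nu=\varphi(\cdot,F)\,d\mu$. If $\xi$ is as in the claim and $\|\xi\|_{L^1(\nu)}=1$, then $|\xi|\le\ell$. Convexity gives
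$$\varphi(\cdot,|\xi|F)\le2|\xi|\varphi(\cdot,F),\qquad\varphi(\cdot,2|\xi|F)\ge(2|\xi|-1)\varphi(\cdot,F).$$
Thus $\rho(F\xi)\le2$ and $\rho(2F\xi)\ge1$. This is \eqref{copy} with $q=1$, and the claim is proved.

We finish with the reproducibility argument of Lindenstrauss and Pe{\l}czy\'nski \cite{LP}. Assume (2). After renorming, $L^\varphi_a$ is a subspace of a space $Y$ with a basis of unconditional constant $C_Y$. Let $B\subset G$ have positive measure, and let $(r_m)$ be a Rademacher sequence on $B$ with respect to the normalized restriction of $\nu$. Then $Fr_m\to0$ weakly. Indeed, since $F\in L^\varphi_a$, every functional $\Lambda$ defines a measure $A\mapsto\Lambda(F\chi_A)$ that is absolutely continuous with respect to $\nu$.

Given $\delta>0$, we can therefore choose $\xi_1=\chi_G,\xi_2,\dots,\xi_\ell$ one after another, so that they have under $\nu$ the joint distribution of the first $\ell$ classical Haar functions $h_1,\dots,h_\ell$, and so that the vectors $F\xi_i$ lie within $\delta$ of successive blocks of the basis of $Y$. By \eqref{copy},
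$$\Big\|\sum_i\pm c_ih_i\Big\|_q\le4C_Y\Big\|\sum_ic_ih_i\Big\|_q+2(1+C_Y)\delta\sum_i|c_i|$$
for all scalars $c_i$ and all signs. Letting $\delta\to0$, we see that the first $2^n$ Haar functions are $4C_Y$-unconditional in $L^q$ for every $n$. This is false for $q=1$, and by duality it is false for $q=\infty$.
\end{proof}

\begin{remark}
For nonatomic $\mu$, condition (3) is the known criterion for the reflexivity of $L^\varphi$; see \cite{Hu,Mu}. On the atomic part of a separable $L^\varphi$, the indicators of the atoms form an unconditional basis. Consequently every separable reflexive Musielak--Orlicz space has an unconditional basis.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} J. L. Ansorena and G. Bello, \emph{On the basic sequence structure of variable exponent Lebesgue spaces}, arXiv:2512.19538.

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

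\bibitem{Ca} P. G. Casazza, \emph{Approximation properties}, Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 271--316.

\bibitem{CHM} D. Cruz-Uribe, E. Hern\'andez and J. M. Martell, \emph{Greedy bases in variable Lebesgue spaces}, arXiv:1410.1819.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{Ga} V. F. Gaposhkin, \emph{On the existence of unconditional bases in Orlicz spaces}, Funct. Anal. Appl. \textbf{1} (1967), 278--284.

\bibitem{Ha} P. H\"ast\"o, \emph{The maximal operator on generalized Orlicz spaces}, J. Funct. Anal. \textbf{269} (2015), 4038--4048.

\bibitem{He} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{HR} F. L. Hern\'andez and C. Ruiz, \emph{$\ell_q$-structure of variable exponent spaces}, J. Math. Anal. Appl. \textbf{389} (2012), 899--907.

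\bibitem{Hu} H. Hudzik, \emph{On some equivalent conditions in Musielak--Orlicz spaces}, Comment. Math. Prace Mat. \textbf{24} (1984), 57--64.

\bibitem{JWWZ} Y. Jiao, F. Weisz, L. Wu and D. Zhou, \emph{Variable martingale Hardy spaces and their applications in Fourier analysis}, Dissertationes Math. \textbf{550} (2020); arXiv:1809.07520.

\bibitem{JZHC} Y. Jiao, D. Zhou, Z. Hao and W. Chen, \emph{Martingale Hardy spaces with variable exponents}, Banach J. Math. Anal. \textbf{10} (2016), 750--770; arXiv:1404.2395.

\bibitem{Jo} P. W. Jones, \emph{BMO and the Banach space approximation problem}, Amer. J. Math. \textbf{107} (1985), 853--893.

\bibitem{KM} T. Kopaliani and G. Machitidze, \emph{Schauder bases in analytic variable-exponent Hardy spaces}, arXiv:2611.37784.

\bibitem{La} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017), 181--195.

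\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, \emph{Contributions to the theory of the classical Banach spaces}, J. Funct. Anal. \textbf{8} (1971), 225--249.

\bibitem{LT76} J. Lindenstrauss and L. Tzafriri, \emph{The uniform approximation property in Orlicz spaces}, Israel J. Math. \textbf{23} (1976), 142--155.

\bibitem{LT2} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{Mu} J. Musielak, \emph{Orlicz Spaces and Modular Spaces}, Lecture Notes in Math. 1034, Springer, 1983.

\bibitem{PR} A. Pe{\l}czy\'nski and H. P. Rosenthal, \emph{Localization techniques in $L^p$ spaces}, Studia Math. \textbf{52} (1975), 263--289.

\bibitem{Sh} I. I. Sharapudinov, \emph{On the basis property of the Haar system in the space $L^{p(t)}([0,1])$ and the principle of localization in the mean}, Mat. Sb. \textbf{130} (1986), 275--283.

\bibitem{Sz} A. Szankowski, \emph{A Banach lattice without the approximation property}, Israel J. Math. \textbf{24} (1976), 329--337.

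\end{thebibliography}

\end{document}
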